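# Non-uniqueness for Trudinger's equation, and the sharp Hölder threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Cauchy–Dirichlet problem for Trudinger's equation can have more than one solution. For $1<p<2$ and every $\alpha<1/p$ we construct boundary data, $\alpha$-Hölder continuous in time, that admit a continuum of finite-energy solutions. Uniqueness is known for $\alpha>1/p$, so the exponent is sharp. For $p>2$ a different construction gives Hölder data with two local weak solutions that are continuous up to the boundary.

## 1. Introduction

Moring and Rainer [MR] prove stability of Cauchy–Dirichlet problems of porous medium type. Outside the model case they obtain convergence only along subsequences, because uniqueness is not available. The best known instance of this difficulty, a nonlinear time term combined with nonlinear diffusion, is Trudinger's equation [T2]:

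$$\partial_t(|u|^{p-2}u)=\operatorname{div}(|\nabla u|^{p-2}\nabla u)\quad\text{in }\Omega_T=\Omega\times(0,T).\tag{1}$$

Let $\Omega$ be a bounded Lipschitz domain and $g\in C(\overline{\Omega_T})\cap L^p(0,T;W^{1,p}(\Omega))$. As in [ALP, AP], an *energy solution* with data $g$ is a weak solution such that $u-g\in L^p(0,T;W_0^{1,p}(\Omega))$ and $|u|^{p-2}u-|g|^{p-2}g\to0$ in $L^1(\Omega)$ as $t\downarrow0$.

Uniqueness of sign-changing solutions is a long-standing open problem; see [ALP, AP]. The best previous results are as follows.

- Otto [O] proved uniqueness for time-independent lateral data.
- Lindgren and Lindqvist [LL] and Bögelein and Strunk [BS] proved comparison under positivity assumptions.
- Anttila, Lindqvist and Parviainen [ALP] proved uniqueness for $C^2$ data when $p\ge2$.
- Anttila and Parviainen [AP] proved uniqueness for lateral data that are $\alpha$-Hölder in time. They need $\alpha>1/p$ if $1<p<2$, and $\alpha>(2p-2)/(3p-2)$ if $p\ge2$.

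We answer the general question negatively. In both theorems $n\ge2$, $T>0$, and $\Omega\subset\mathbb R^n$ is a bounded Lipschitz domain whose boundary contains a flat piece. It may be smooth and convex.

**Theorem 1.** *Let $1<p<2$ and $0<\alpha<1/p$. There is $g\in C(\overline{\Omega_T})\cap L^p(0,T;W^{1,p}(\Omega))$, with $g(\cdot,0)=0$ and*
$$|g(z,t)-g(z',t')|\le C\big(|z-z'|^{p\alpha}+|t-t'|^\alpha\big),$$
*for which (1) has a continuum of energy solutions.*

**Theorem 2.** *Let $p>2$. There are two distinct local weak solutions $u^\pm\in C(\overline{\Omega_T})$ of (1) with the same Hölder continuous values on the parabolic boundary.*

Energy solutions attain continuous data continuously [BDL]. Hence the heat equation is the only case of (1) in which continuous data always determine the solution. Stability under uniform convergence of the data also fails. Indeed, by (S3) below, solutions with smooth data approaching $g$ strictly from above and from below stay apart.

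We do not decide the endpoint $\alpha=1/p$, the case $n=1$, or uniqueness in the energy class for $p>2$.

**Idea of Theorem 1.** For $p<2$, a large oscillating solution has small heat capacity and small conductivity for perturbations. Oscillating boundary data therefore act as an insulating piston. The piston pushes mass away from the boundary and withdraws before the mass can follow. Infinitely many such sweeps carry mass from arbitrarily near the boundary into the interior, and the boundary values do not record whether that mass was there.

Our main tool is the relative entropy that appears as the boundary term $I$ in [MR]. The use of oscillations on many scales is inspired by Wolff [W].

## 2. Tools

Put $q=p-1$, $p'=p/q$, $b(s)=|s|^{p-2}s$ and $A(\xi)=|\xi|^{p-2}\xi$. Equation (1) is invariant under $u\mapsto cu$, rigid motions, and $(z,t)\mapsto(rz,r^pt)$. We use three known facts.

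**(S1)** For bounded initial data and Lipschitz lateral data there is a solution in $L^p(0,T;W^{1,p})\cap C([0,T];L^p)$, bounded by the supremum of the data [AL]. By exhaustion, the same holds on the half-cylinder
$$\Sigma=\{(x,y):x\in\mathbb R/2\pi\mathbb Z,\ y>0\}$$
for initial data in $L^p\cap L^\infty$.

**(S2)** Bounded families of solutions are locally equicontinuous. They are equicontinuous up to the boundary if their data are [BDL]. Locally uniform limits are solutions, by the energy estimate and Minty's argument.

**(S3)** Continuous solutions that are ordered with a positive gap on the parabolic boundary are ordered inside [ALP, Theorem 3.1].

From here through Section 5, $1<p<2$. Constants $c,C>0$ depend only on $p$ unless stated otherwise, and $\simeq$ means comparability.

Let $\Phi_a(s)=(a+|s|)^{p-2}s^2$. This function is convex in $s$, decreasing in $a\geq 0$, and satisfies $\Phi_a(2s)\le4\Phi_a(s)$. For two functions $u,v$ write
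$$w=u-v,\qquad W=b(u)-b(v),\qquad F=A(\nabla u)-A(\nabla v),$$
$$I=I(u,v)=\int_v^u(s-v)b'(s)\,ds,\qquad D=\Phi_{|\nabla v|}(|\nabla w|).$$
The standard algebraic inequalities are
$$\begin{gathered}
I\simeq Ww\simeq\Phi_{|v|}(w)\simeq\big||u|^{\frac p2-1}u-|v|^{\frac p2-1}v\big|^2,\qquad F\cdot\nabla w\simeq D,\\
|W|\le2|w|^q,\qquad |W|^{p'}\le CI,\qquad |F|^{p'}\le CD,\qquad |F||r|\le\varepsilon D+C_\varepsilon\Phi_{|\nabla v|}(r).
\end{gathered}\tag{2}$$

Suppose $u$ is a solution, $v_t,\nabla v\in L^p$, and $\phi$ is a bounded Lipschitz weight such that $w\phi$ has zero lateral trace. The chain rule of [AL] gives
$$\frac d{dt}\int I\phi=-\int A(\nabla u)\cdot\nabla(w\phi)-\int v_tW\phi.\tag{3}$$

The next lemma localizes the argument of [AP].

**Lemma 3.** *Let $u$ be a bounded subsolution and $v$ a bounded supersolution over a Lipschitz domain $G$, both in the class of (S1) on bounded subsets. Let $\phi\ge0$ be Lipschitz with bounded support. Suppose $u(z,t)-v(z,s)\le\Lambda|t-s|$ for $z\in\partial G\cap\operatorname{supp}\phi$. Then*
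$$\int W_+\phi\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int|F||\nabla\phi|.$$

*Proof.* Let $\rho_\varepsilon$ be a mollifier supported in $(-\varepsilon,\varepsilon)$, let $\zeta\ge0$ be a time cutoff, and put
$$H(r)=\min\{(r-1)_+,1\},\qquad \delta(z)=\varepsilon^{2/q}+\Lambda\varepsilon\big(1-\varepsilon^{-1/p}\operatorname{dist}(z,\partial G)\big)_+^{p'}.$$
Now let $w=u(z,t)-v(z,s)$. The function $H(w/\delta)\phi\,\rho_\varepsilon(t-s)\zeta(t)$ has zero lateral trace. Use it to test the inequality for $u$ in $t$ and the inequality for $v$ in $s$, and subtract.

The time terms produce primitives that differ from $(b(u)-b(v))_+$ by at most $C\delta^q$. Replacing them by this function costs
$$O\Big(\varepsilon^{-1}\int\delta^q\phi\Big)=O(\varepsilon+\varepsilon^{p+1/p-2}).$$
By (2) and Young's inequality,
$$\delta^{-1}H'(w/\delta)\,F\cdot(\nabla w-w\nabla\delta/\delta)\ge-C|\nabla\delta|^p/\delta .$$
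The integral of the right side over $\operatorname{supp}\phi$ is also $O(\varepsilon^{p+1/p-2})$. The remaining spatial term is bounded using $|F||\nabla\phi|$. Since $p+1/p>2$, letting $\varepsilon\to0$ proves the claim. ∎

On $\Sigma$ and on half-strips we may let $\phi\to1$ with $\|\nabla\phi\|_p\to0$. For Lipschitz data this gives comparison, uniqueness, and $L^1$-contraction for $b(u)$.

We call $U=b(u)\in L^1\cap L^\infty(\Sigma)$ the *state* and $\int U$ its *mass*. A *program* consists of Lipschitz boundary data on a time interval, together with finitely many *resets*. At a reset, $u$ is replaced by a prescribed constant on a slab $y_1<y<y_2$. The map $S$ from initial state to final state is an $L^1$-contraction. Resets are only an approximation device and will disappear in the limit.

**Lemma 4 (superposition).** *Let $h\ge16$, and let $0\le U\le B^q$ vanish for $y<h$. Consider a program of duration $\tau$ whose data and reset values are bounded by $B$, and whose resets lie in $\{y<h/4\}$. There is $U'$, vanishing for $y<h/2$, such that $0\le U'\le\|U\|_\infty$ and*
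$$\|SU-S0-U'\|_1+\Big|\int U'-\int U\Big|\le C(1+\tau)B^q\exp\big(-c(h^p/\tau)^{1/q}\big).$$

*Proof.* Let $S_0$ be the evolution for time $\tau$ with zero boundary data, and set $U'=1_{\{y>h/2\}}S_0U$. The solutions leading to $SU$, $S0$ and $S_0U$ are bounded by $B$. In $|y-h/2|<h/4$ they vanish initially and have no resets.

Apply (3) to each of them with $v=0$ and weight $e^{-k|y-h/2|}\xi^p$. Here the cutoff $\xi$ equals $1$ for $|y-h/2|\le h/8$ and $0$ for $|y-h/2|\ge h/4$. Young's and Gronwall's inequalities give
$$\int_0^\tau\!\!\int_{|y-h/2|<1}|\nabla u|^p\le C\tau B^p\exp(k+Ck^p\tau-kh/8).$$
Choose $k=c(h/\tau)^{1/q}$.

Let $\phi$ decrease linearly from $1$ to $0$ on $[h/2,h/2+1]$. By Lemma 3 and Hölder's inequality, the asserted bound holds for the integrals of
$$\phi|SU-S0|,\qquad \phi|S_0U|,\qquad (1-\phi)|SU-S_0U|,\qquad(1-\phi)|S0|.$$
Testing the equation with $1-\phi$ gives the same bound for $|\int(1-\phi)S_0U-\int U|$. Adding these estimates proves the lemma. ∎

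## 3. The oscillating background

Let $\omega(x)=\sin x\,(1-\kappa|\sin x|^p)$ and $G=(0,\pi)\times(0,\infty)$. With $r^2=\omega'^2+\omega^2$, a computation in $G$ gives
$$\Delta_p(e^{-y}\omega)=e^{-qy}r^{p-4}\big[(q\omega'^2+\omega^2)(\omega''+\omega)-(2-p)r^2\omega\big],$$
$$\omega''+\omega=\kappa p\sin^{p+1}x-\kappa p(p+1)\sin^qx\cos^2x .$$
Fix $\kappa>0$ small. Then $\omega$ increases on $[0,\pi/2]$, and
$$\Delta_p(e^{-y}\omega)\le-c_0(e^{-y}\omega)^q\quad\text{in }G.\tag{4}$$
By exhaustion and odd reflection there is a $p$-harmonic $\psi\in W^{1,p}(\Sigma)$ with boundary values $\omega$ and $0\le\psi\le e^{-y}\omega$ in $G$.

Let $0<\lambda\le\min\{c_0,1\}$, and let $M(t)>0$ be Lipschitz with $|M'|\le\lambda M$. The *background with amplitude $M$* is the solution $v$ on $\Sigma$ with boundary data $M(t)\omega(x)$ and initial value $M(0)\psi$. By uniqueness, $v$ is odd about $x=0$ and even about $x=\pi/2$. By comparison, $v\ge0$ in $G$.

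**Lemma 5.** *Put $a(y,t)=\max_x|v(x,y,t)|$.*

1. *We have $v_t=\mu v$, where $\mu$ is even in $x$ and $|\mu|\le\lambda$. If $M$ is nonincreasing, then $\mu\le0$.*
2. *The function $e^y|v|$ is nonincreasing in $y$. In particular, $|v|\le Me^{-y}$ and $|\nabla v|\ge|v|$.*
3. *For a.e. $t$, we have $|\nabla v|\le Ca$, $|v|\ge ca|\sin x|$, and $a(y+1,t)\ge ca(y,t)$.*

*Proof.* For the first claim, extend $v$ as a stationary solution to $t<0$. In $G$, compare $v(t+h)$ with $e^{\pm\lambda h}v(t)$, and with $v(t)$ when $M$ is nonincreasing.

By (4), $M(t)e^{-y}\omega$ is a supersolution in $G$, so it dominates $v$. Thus $e^sv(x,y+s,t)\le v(x,y,t)$ on $\partial G$. The same inequality holds initially, by elliptic comparison for $\psi$. Lemma 3 gives the second claim.

For $0<r<\pi/2$, compare $v(x,y,t)$ with $v(2r-x,y,t)$ on $0<x<r$, first for $\psi$ and then for $v$. Lemma 3 applies because $v$ is Lipschitz in time. It follows that $v$ increases in $x$ on $[0,\pi/2]$, so $a=v(\pi/2,\cdot,\cdot)$.

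For a.e. $t$ we have $\Delta_pv=q\mu b(v)$ with $|\mu|\le1$. The boundary estimate [Li] gives a $C^{1,\epsilon}$ bound $CM$ on $\{y\le2\}$. Since $v$ vanishes at $x=0,\pi$, this implies $v\ge cM\sin x$ in $G\cap\{y\le y_0\}$ for some $y_0(p)>0$.

Harnack's inequality [T1] along $x=\pi/2$ now gives $a(y+1)\ge ca(y)$. The interior gradient estimate [To] then gives $|\nabla v|\le Ca$. Finally, Harnack's inequality and Hopf's barrier for $-\Delta_pv+v^q\ge0$, on discs of fixed radius tangent to the sides of $G$, give $v\ge ca\sin x$ for $y\ge y_0$. ∎

Let $u$ be any solution with the same boundary data as $v$. For $0\le\gamma\le1$ define
$$\mathcal I_\gamma=\int_\Sigma Ie^{-\gamma y},\qquad\mathcal D_\gamma=\int_\Sigma De^{-\gamma y}.$$

**Lemma 6.** *There are $\lambda,\gamma_0,\sigma\in(0,1)$, depending only on $p$, such that the following hold for $0\le\gamma\le\gamma_0$.*

*(a) Always, $\mathcal I_\gamma'+c\mathcal D_\gamma\le C\mathcal I_\gamma$.*

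*(b) If $M$ is nonincreasing, then $\mathcal I_\gamma'+c\mathcal D_\gamma\le C\gamma^p\mathcal I_\gamma$.*

*(c) If $M$ is constant and $u$ is odd in $x$, then $\mathcal I_0'\le-c\mathcal I_0$.*

*(d) If $\|W\|_1\le1$, then $\mathcal I_\gamma'+c\mathcal D_\gamma+c\mathcal I_\gamma\le C(1+M)^{-\sigma\gamma}$.*

*Proof.* Put $R=vW-qb(v)w$. By homogeneity and Taylor's formula, $|R|\le CI$. Combine (3) with the equation for $v$. To treat the derivative of the weight, use (2) and
$$\Phi_{|\nabla v|}(\gamma w)\le\Phi_{\gamma|v|}(\gamma w)=\gamma^p\Phi_{|v|}(w).$$
We obtain
$$\mathcal I_\gamma'+c\mathcal D_\gamma\le C\gamma^p\mathcal I_\gamma-\int\mu Re^{-\gamma y}\le C(\gamma^p+\lambda)\mathcal I_\gamma .\tag{5}$$
This proves (a).

Since $|\sin x|^{p-2}$ is integrable, Lemma 5 and Jensen's inequality give, on almost every circle $y=\text{const}$,
$$\int\Phi_{|v|}(s)\,dx\le C\Phi_a(s)\quad(s\in\mathbb R),\qquad \Phi_a(\operatorname{osc}_xw)\le C\int D\,dx.\tag{6}$$
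If $w$ is odd, then $|w|\le\operatorname{osc}_xw$. Thus $\mathcal I_0\le C\mathcal D_0$, and (c) follows from (5) with $\mu=0$.

For (b) we claim that
$$R(x)+R(-x)\le C\,\Phi_{|v|}\big(w(x)-w(-x)\big).\tag{7}$$
Normalize $v(x)=1$, and write $w_1=w(x)$, $w_2=w(-x)$ and $d=|w_1-w_2|$. The left side equals
$$[b(1+w_1)-1-qw_1]+[b(1-w_2)-1+qw_2].$$
It is at most $f(w_1)+2d^q+d$, where $f(s)=b(1+s)+b(1-s)-2$. The function $f$ is even, vanishes at $0$, and strictly decreases on $[0,\infty)$.

Choose $d_0\in(0,1/2)$ with $f(1/2)+2d_0^q+d_0\le0$. There are three cases.

- If $d\le d_0$ and $|w_1|\ge1/2$, the sum is nonpositive.
- If $d\le d_0$ and $|w_1|<1/2$, both brackets are nonpositive, by concavity of $b$ on $[0,\infty)$.
- If $d>d_0$, the sum is at most $Cd\le C\Phi_1(d)$.

This proves (7). When $-\lambda\le\mu\le0$, evenness of $\mu$ and (6)–(7) give $-\int\mu Re^{-\gamma y}\le C\lambda\mathcal D_\gamma$. For small $\lambda$ this term is absorbed in (5), which proves (b).

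Part (d) follows from (5), for small $\lambda$ and $\gamma_0$, once we show
$$\mathcal I_\gamma\le C\mathcal D_\gamma+C(1+M)^{-\sigma\gamma}.\tag{8}$$
Let $Z_j=\{j<y<j+1\}$ and $a_j=a(j)$. Let $m_j$ be the mean of $|w|$ on $Z_j$, and put
$$X_j=\Phi_{a_j}(m_j),\quad \nu_j=\int_{Z_j}|W|,\quad e_j=\int_{Z_j\cup Z_{j+1}}|\nabla w|,\quad D_j=\int_{Z_j\cup Z_{j+1}}D.$$
Jensen's inequality gives $\Phi_{a_j}(e_j)\le CD_j$. On $Z_j$ we have $|w|\le m_j+e_j+\operatorname{osc}_xw$. Hence (6) yields
$$\int_{Z_j}I\le C(X_j+D_j).$$

Fix a small $\eta=\eta(p)>0$. If $e_j\ge\eta m_j$, then $X_j\le CD_j$. Otherwise $m_{j+1}\ge(1-\eta)m_j$, and Poincaré's inequality gives $|w|\ge m_j/2$ on half of $Z_j$. In that case
$$(a_j+m_j)^{p-2}m_j\le C\nu_j\le C.\tag{9}$$
If $a_j\ge A_0$, with $A_0$ large, (9) forces $m_j\le\eta a_j$. Since $a_{j+1}\le e^{-1}a_j$, we then get
$$X_{j+1}\ge(e^{-1}+\eta)^{p-2}(1-\eta)^2X_j=:\vartheta^{-1}X_j .$$
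Here $\vartheta<1$ for small $\eta$, because $p<2$. If instead $a_j<A_0$, then (9) gives $m_j\le C$ and $X_j\le C\nu_j$.

In every case,
$$X_j\le\vartheta X_{j+1}+CD_j+C\nu_j1_{\{a_j<A_0\}}.$$
Since $a_j\ge c^{j+1}M$, the last term occurs only for $j\ge\sigma\log(1+M)-C$. Multiply by $e^{-\gamma j}$ and sum. The sums are finite because $w\in L^p$, and the first term on the right is absorbed if $\vartheta e^{\gamma_0}<1$. This proves (8). ∎

## 4. One sweep

Let $\mathcal G(m,h,\Lambda)$ be the set of states of mass $m$ that vanish for $y<h$ and satisfy $0\le U\le\Lambda$. Distances between states are taken in $L^1$.

A mass error $\eta\le1$ can be corrected at distance $\eta$, with $\Lambda$ replaced by $\Lambda+1$. To do so, either scale the state down or add a constant on $h<y<h+1$. We use this without further comment.

**Proposition 7.** *There are $c_1,C_1>0$, depending only on $p$, with the following property. For large $L$, put $\ell=\sqrt L$. There is a function $M_L:[0,s_L]\to[0,e^L]$, vanishing at both ends, with $|M_L'|\le e^L$ and $s_L\le C_1L$. For every $m\in[0,1]$, the program with data $M_L(t)\omega(x)$ maps $\mathcal G(m,L^{3/4},5e^\ell)$ to within distance $e^{-c\ell}$ of $\mathcal G(m,c_1L,2e^\ell)$.*

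*Proof.* Fix $\gamma\in(0,\gamma_0]$ so small that $2C\gamma^p/\lambda\le\sigma\gamma/2$, with $C$ from Lemma 6(b). The amplitude has five phases.

*Switching on.* Let $M_L$ rise linearly from $0$ to $e^{-\ell}$ in unit time. The function $e^{t-y}$ solves (1), so the solution starting from zero is bounded in absolute value by $e^{-\ell}e^{t-y}$.

Apply Lemma 4 with $B=e^L$ and $h=L^{3/4}$, noting that $h^{p/q}\ge L^{3/2}$. The resulting state is within $e^{-c\ell}$ of
$$b(e^{-\ell}\psi)+f,\qquad f\in\mathcal G(m,L^{3/4}/2,6e^\ell).$$
By contraction, it suffices to follow the solution $u$ that starts from this state.

*Advancing.* Let $M_L'=\lambda M_L$ until $M_L=e^L$. Let $v$ be the background for this phase and the next. Lemma 3 gives $W\ge0$ and $\|W\|_1\le1$. Initially,
$$\mathcal I_0\le e^{C\ell},\qquad\mathcal I_\gamma\le\exp(C\ell-\gamma L^{3/4}/2).$$
Apply Lemma 6(a) during the first $2\ell/\lambda$ units of time. Afterwards $M_L\ge e^\ell$, and we apply (d). This gives
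$$\sup\mathcal I_\gamma+\int\mathcal D_\gamma\,dt\le e^{-c\ell}.\tag{10}$$

*Holding.* Keep $M_L=e^L$ for time $C_0L$, with $C_0$ large. By (d), estimate (10) persists. At the end of this phase,
$$\mathcal I_0\le C,\qquad\mathcal I_\gamma\le Ce^{-\sigma\gamma L}.\tag{11}$$
Apply (c) to $v$ and the stationary background $e^L\psi$. Their relative entropy starts below $Ce^{pL}$, so for large $C_0$ it ends below $e^{-L}$. Both functions are bounded by $e^{L-y}$. Splitting at $y=2L$ and using (2), we obtain
$$\|b(v)-b(e^L\psi)\|_1\le e^{-cL}.$$
By (2), $\sqrt I$ is comparable to a metric. Hence (11) also holds relative to $e^L\psi$.

*Retreating.* Let $M_L'=-\lambda M_L$ until $M_L=e^{-L}$, which takes time $2L/\lambda$. Compare $u$ with the background $\tilde v$ that starts from $e^L\psi$. By Lemma 6(b) and the choice of $\gamma$,
$$\sup\mathcal I_0\le C,\qquad\sup\mathcal I_\gamma+\int\mathcal D_\gamma\,dt\le Ce^{-\sigma\gamma L/2}.\tag{12}$$
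Since $u\ge v$ at the start of this phase, Lemma 3 also gives $\|(b(\til v)-b(u))_+\|_1\le e^{-cL}$. At the end, $|\tilde v|\le e^{-L-y}$. Therefore the final state satisfies
$$\int|b(u)|^{p'}\le C,\qquad \int b(u)_-+\int_{y<\sigma L/4}|b(u)|\le e^{-cL}.\tag{13}$$

To control the mass, note that the normal flux of each background is odd in $x$. Thus, in each of the last three phases,
$$\Big|\frac d{dt}\int b(u)\min\{y,1\}\Big|\le\int_{y<1}|F|\le C\mathcal D_\gamma^{1/p'}.$$
This weighted mass starts at $m$. By (10) and (12), it changes by at most $e^{-c\ell}$.

Now consider $\min\{b(u)_+,e^\ell\}1_{\{y>\sigma L/4\}}$. By (13), it is within $e^{-c\ell}$ of $b(u)$, and its mass is within $e^{-c\ell}$ of $m$. We restart from this state.

*Switching off.* Let $M_L$ fall linearly to $0$ in unit time. Lemma 4, applied as in the first phase, finishes the proof with $c_1=\sigma/8$. ∎

## 5. Proof of Theorem 1

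We may assume that $\beta=p\alpha\in(1/p',1)$.

**Step 1: parameters.** Choose $c_2\in(0,1)$ so small that the error in Lemma 4 is at most $e^{-L}$ when $h=c_1L$, $\tau=c_2L$, $B=e^L$ and $L$ is large. For a large integer $N$, put
$$J=\Big\lfloor\frac{c_2N^p}{2(C_1+1)}\Big\rfloor,\qquad\theta=(N/J)^{1/q}.$$
Then $\theta\le C/N$. Fix $N\ge16$ so that $\theta<N^{-\beta}$ and $\theta^q\le1/(2e)$.

Set $L_k=L_0+\sqrt k$ and $\ell_k=\sqrt{L_k}$, where $L_0$ will be large depending on $N$. Put $T_k=J(c_2L_k+s_{L_k})$. Our choice of $J$ gives
$$N^{-p}T_{k+1}\le c_2L_k.$$
The rescaling
$$u\longmapsto\theta u(Nx,Ny,N^pt)\tag{14}$$
preserves (1). It multiplies masses and distances of states on $\Sigma$ by $\theta^q/N=1/J$.

**Step 2: nested programs.** Fix an integer $K$. We define programs $\Pi_K,\dots,\Pi_0$, where $\Pi_k$ has duration $T_k$.

The program $\Pi_K$ has zero data. At its final time it resets $b(u)$ to $1/(2\pi)$ on $c_1L_K<y<c_1L_K+1$.

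For $k<K$, the program $\Pi_k$ repeats the following cycle $J$ times:

1. A slot of duration $c_2L_k$. It starts with zero data and ends with a copy of $\Pi_{k+1}$ rescaled by (14).
2. The sweep of Proposition 7 with parameter $L_k$.

The data and reset values in a slot are bounded by $e^{L_k}$. Its resets lie in $\{y<c_1L_k/4\}$.

We claim that $\Pi_k$ takes the zero state to within $\varepsilon_k$ of $\mathcal G(1,c_1L_k,2e^{\ell_k})$, where
$$\varepsilon_K=0,\qquad\varepsilon_k=\varepsilon_{k+1}+J(2e^{-L_k}+e^{-c\ell_k}).\tag{15}$$
This is clear for $k=K$. Assume it for $k+1$, and start the $j$th cycle of $\Pi_k$ from a state in $\mathcal G((j-1)/J,c_1L_k,2e^{\ell_k})$.

By Lemma 4 and (14), the state after the slot is within $\varepsilon_{k+1}/J+2e^{-L_k}$ of
$$\mathcal G\Big(\frac{j-1}J,\frac{c_1L_k}2,2e^{\ell_k}+1\Big)+\mathcal G\Big(\frac1J,\frac{c_1L_{k+1}}N,e^{\ell_k}\Big)\subset\mathcal G\Big(\frac jJ,L_k^{3/4},5e^{\ell_k}\Big).$$
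The sweep maps the last set to within $e^{-c\ell_k}$ of $\mathcal G(j/J,c_1L_k,2e^{\ell_k})$. By contraction, the errors of the $J$ cycles add. This proves (15).

Choose $L_0$ so large that $\varepsilon_0\le1/2$ for every $K$. The solution $u_K$ generated by $\Pi_0$ from zero then satisfies
$$\int_\Sigma b(u_K(T_0))\ge\tfrac12.\tag{16}$$
From now on constants may depend on $n,\beta,N,L_0$, but not on $K$. Comparison with $e^{t-y}$ above the resets gives $|u_K|\le Ce^{-y}$.

**Step 3: the data.** A sweep of level $k$, starting at time $t_*$, has boundary data that extend to
$$\theta^kM_{L_k}\big(N^{kp}(t-t_*)\big)\,\omega(N^kx)\,(1-N^ky)_+.$$
We extend this function by zero outside its time interval. These intervals have disjoint interiors and do not depend on $K$.

Let $\Psi_K$ be the sum over all sweeps of level less than $K$, and let $\Psi$ be the sum over all levels. Since $\theta^ke^{L_k}\le CN^{-k\beta}$, these functions are uniformly $\beta$-Hölder in space and $\beta/p$-Hölder in time. They vanish for $y\ge1$ and satisfy
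$$|\nabla\Psi_K|+y^q|\partial_t\Psi_K|\le Cy^{\beta-1}.\tag{17}$$
The right side belongs to $L^p(0,1)$. Hence $\Psi_K\to\Psi$ uniformly and in $L^p(0,T_0;W^{1,p}(\Sigma))$.

**Step 4: transfer to $\Omega$.** Write points of $\mathbb R^n$ as $(x',y)$, with $x=x'_1$. Let $\rho\in\pi\mathbb N$ be large. After a rigid motion and a parabolic dilation, we have $T>T_0$ and
$$\Omega\cap(-3\rho,3\rho)^n=Q_{3\rho},\qquad Q_r:=(-r,r)^{n-1}\times(0,r).$$
Take a cutoff $\chi$ supported in $(-3\rho,3\rho)^n$, equal to $1$ on $Q_{2\rho}$, with $|\nabla\chi|\le C/\rho$. Put $g_K=\chi\Psi_K$ and $g=\chi\Psi$.

For $s\in[-1,1]$, let $u_K^s$ solve (1) in $\Omega$ with zero initial value and lateral data $g_K$. Perform the resets of $\Pi_0$ within $Q_{3\rho}$, with the prescribed values of $b(u)$ multiplied by $s$.

Between resets, apply (3) with $v=g_K$ and $\phi=1$. By (2), (17) and Hardy's inequality in $y$,
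$$\int|\partial_tg_K||W|\le C\int_{Q_{3\rho}\cap\{y<1\}}y^{\beta-1}\Big|\frac wy\Big|^q\le\varepsilon\int|\nabla w|^p+C_\varepsilon\rho^{n-1}.$$
At each reset $g_K=0$, so $\int I$ increases by at most $C\rho^{n-1}\theta^{Kp}N^{-K}$. There are $J^K$ resets, and $J\theta^p/N=\theta$. Consequently,
$$\int_\Omega I(u_K^s,g_K)(t)+\int_0^t\!\!\int_\Omega|\nabla u_K^s|^p\le C\rho^{n-1}\big(\min\{t,T_0\}+\theta^K\big).\tag{18}$$
The same argument bounds the energy of $u_K$ per period.

Compare $u_K^1$ with the periodic function $u_K$ by Lemma 3, using a cutoff between $Q_\rho$ and $Q_{2\rho}$. Resets do not increase their distance. By Hölder's inequality and (18),
$$\int_{Q_\rho}|b(u_K^1)-b(u_K)|(T_0)\le C\rho^{-1}(\rho^{n-1})^{1/p'}\rho^{n/p}=C\rho^{n-1-1/p'}.$$
Let $\mathfrak m_K(s)=\int_{Q_\rho}b(u_K^s(T_0))$. By (16) and the decay of $u_K$, we can fix $\rho$ so large that $\mathfrak m_K(1)\ge1$ for all $K$.

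The function $-u_K(-x,y,t)$ has the same boundary data as $u_K$ and opposite resets. Comparing it with $u_K^{-1}$ gives $\mathfrak m_K(-1)\le-1$.

**Step 5: the limit.** By Lemma 3, $\mathfrak m_K$ is continuous. Given $m\in[-1,1]$, choose $s_K$ with $\mathfrak m_K(s_K)=m$.

The functions $u_K^{s_K}$ are uniformly bounded. Their resets lie within distance $CL_KN^{-K}\to0$ of $\partial\Omega$. By (S2), a subsequence converges locally uniformly in $\Omega_T$ to a weak solution $u$ of (1).

By (18), $u-g\in L^p(0,T;W_0^{1,p}(\Omega))$ and $\int I(u,g)(t)=O(t)$. Thus $u$ is an energy solution with data $g$. Bounded convergence gives
$$\int_{Q_\rho}b(u(T_0))=m.$$
Different values of $m$ therefore give different solutions. ∎

## 6. Proof of Theorem 2

Now let $p>2$. We construct a boundary layer that amplifies a small difference in the data, and then iterate it. We use the following result [W, Lemma 1].

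**Wolff's lemma.** *There is a bounded Lipschitz $p$-harmonic function in the upper half-plane that is $1$-periodic in $x$, tends to $0$ as $y\to\infty$, and has nonzero mean on $y=0$.*

In this section solutions are continuous up to the boundary unless stated otherwise. For $z=(x_0',t_0)$ put
$$Q_R(z)=\{|x'-x_0'|<R,\ 0<y<R,\ |t-t_0|<R^p\}.$$
Its *base* is the face $y=0$.

**Step 1: extremal solutions.** Let $h(x,t)$ be continuous and periodic in both variables, with $|h|\le B$. Solve (1) in $Q_j(0)$ with smooth data that are

- at least $-B-2/j$ everywhere,
- at most $h-1/j$ on the base,
- at most $-B-1/j$ on the rest of the parabolic boundary.

Choose the base data to converge locally uniformly to $h$. By (S2), a subsequence converges to a solution $\underline u[h]$ in the half-space with data $h$.

By (S3), $\underline u[h]$ lies below every solution $u\ge-B$ whose data are at least $h$. It therefore inherits all translation symmetries of $h$. The construction also gives the following local statement, uniformly in $z$ by periodicity.

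**(L)** *Given $R_0,\eta>0$, there are $R,\eta'>0$ such that every solution $u\ge-B$ in $Q_R(z)$ with $u\ge h-\eta'$ on the base satisfies $u\ge\underline u[h]-\eta$ in $Q_{R_0}(z)$.*

There is likewise a maximal solution $\overline u[h]$. Using the comparison principle and regularity theory in [D], the same construction applies to
$$\lambda w_t=\Delta_pw,\qquad\lambda>0.\tag{19}$$

**Step 2: effective boundary values.** Bounded solutions of (19) that are $1$-periodic in $x$ and $t$ obey comparison. This remains true if the boundary inequality is known only outside finitely many times per period.

To see this, test the difference with $(w_1-w_2-\eta)_+\xi(y/Y)$ between the exceptional times, where $\xi$ is a cutoff. The time terms cancel over a period, by boundedness and interior continuity. Caccioppoli's inequality over a period bounds the cutoff term by $CY^{1-p}$. Letting $Y\to\infty$ gives $\nabla(w_1-w_2-\eta)_+=0$, and comparison follows.

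In particular, the extremal solutions of (19) coincide. So continuous periodic data $h$ have exactly one bounded solution $w$.

By the scaled interior Hölder estimate and periodicity, the oscillation of $w$ on $y=Y$ is $O(Y^{-\epsilon})$. Comparison with constants shows that $w$ tends to a constant $E_\lambda[h]$ as $y\to\infty$. For fixed $\lambda$, the rate is uniform over bounded families of data. The functional $E_\lambda$ is monotone and commutes with addition of constants.

If $h$ depends only on $x$, or only on $t$, then $E_\lambda[h]$ is independent of $\lambda$; in the second case, rescale $y$. Denote these two functionals by $E_x$ and $E_t$. Both satisfy $E[ah+c]=aE[h]+c$ for real $a,c$.

For time-independent $h$, the extremal solutions of (1) are stationary, so they agree with $w$. Taking $h$ constant shows, for general $h$, that the extremal solutions lie between $\min h$ and $\max h$.

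**Lemma 8.** *For some Lipschitz periodic $h$, the value $E_\lambda[h]$ depends on $\lambda$.*

*Proof.* We first claim that
$$\lim_{\lambda\to\infty}E_\lambda[h]=E_xE_th,\qquad\lim_{\lambda\to0}E_\lambda[h]=E_tE_xh.$$
As $\lambda\to\infty$, dilate space by $\lambda^{1/p}$ about boundary points $x_\lambda\to x_0$. By compactness and uniqueness, the solutions converge to the solution of $w_t=\Delta_pw$ with data $h(x_0,t)$. Hence
$$w(x,Y\lambda^{-1/p},t)=E_t[h(x,\cdot)]+O(Y^{-\epsilon})+o(1)$$
uniformly. Apply $E_\lambda$ to this trace to get the first limit.

For the second limit, consider $w(x,y,t_\lambda+\lambda t)$. The same argument gives $w(x,Y,t)=E_x[h(\cdot,t)]+O(Y^{-\epsilon})+o(1)$.

If the lemma were false, $E_x$ and $E_t$ would commute. Take $h=f(x)+\sigma_j(t)k(x)$, where $\sigma_j(t+1/2)=-\sigma_j(t)$ and $\sigma_j$ approximates the square wave with values $\pm1$. By symmetry $E_t[\sigma_j]=0$. Thus
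$$E_x[f]=E_t\big[E_x[f+\sigma_jk]\big].$$
As $j\to\infty$, the solutions defining the right side converge to a solution with two-valued data, each value being taken for half a period. By comparison with exceptional times, a half-period shift reflects this solution about the mean of the two values. Therefore
$$E_x[f]=\tfrac12E_x[f+k]+\tfrac12E_x[f-k].$$
It follows that $E_x$ is linear. Being positive, normalized and translation invariant, it is the mean value. This contradicts Wolff's lemma. ∎

**Lemma 9.** *For each arc $\Gamma\subset\mathbb R/\mathbb Z$ with $0<|\Gamma|<1$, there is $\varpi\in(0,1)$ with the following property. If uniformly bounded continuous functions $h_j$ converge to $a1_\Gamma+a'1_{\Gamma^c}$ locally uniformly off $\partial\Gamma$, then*
$$E_x[h_j]\to\varpi a+(1-\varpi)a'.$$
*Moreover, $\varpi\to0$ as $|\Gamma|\to0$.*

*Proof.* Let $v$ be bounded and $p$-harmonic in a half-disc, with boundary values $a$ for $x>0$ and $a'$ for $x<0$. The function $\Theta=a+(a'-a)\arg(x+iy)/\pi$ is $p$-harmonic. We claim that $v-\Theta\to0$ at the origin.

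Suppose the upper limit is $m>0$. Dilating along points that realize it gives a $p$-harmonic function with the same boundary values, which touches $\Theta+m$ from below at an interior point. The strong comparison principle applies, since either $\nabla\Theta$ never vanishes or $\Theta$ is constant. The two functions therefore coincide, contradicting their boundary values. The lower limit is treated in the same way.

Consequently, two bounded periodic $p$-harmonic functions with the same step data have difference tending to zero on the whole boundary. They coincide by the argument of Step 2. Compactness and affine invariance now give the formula, and the strong maximum principle gives $0<\varpi<1$. If $\Gamma$ shrinks to a point, the case $a=a'$ shows that $\varpi\to0$. ∎

**Step 3: an amplifier.** Take $h$ from Lemma 8, replacing it by $-h$ if necessary. There are $0<c^-<c^+$ with
$$E_{b'(c^+)}[h]>E_{b'(c^-)}[h].$$
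The substitution $u=c+sw(x,y,s^{p-2}t)$ turns (1) into $\partial_t\beta_s(w)=\Delta_pw$, where
$$\beta_s(w)=\frac{b(c+sw)-b(c)}s\longrightarrow b'(c)w\quad\text{in }C^1_{\rm loc}\text{ as }s\downarrow0.$$
For $c>0$ and bounded $w$, the estimates of [D] apply uniformly to $\beta_s(w)$. Bounded solutions with data $h$ therefore converge to the solution of (19) with $\lambda=b'(c)$.

Fix a large $H\ge2$, then a small $s$, and put $\tilde h=sh(x,s^{p-2}t)$. We obtain numbers $e^\pm$, independent of $B$, such that
$$e^+-e^->c^+-c^-,\qquad \underline u[c^++\tilde h]>e^+,\qquad\overline u[c^-+\tilde h]<e^-\quad\text{for }H/2\le y\le H.\tag{20}$$

Choose $\theta\in(0,1)$ and a short arc $\Gamma$ such that $(1-\varpi)\theta(e^+-e^-)>c^+-c^-$. Define a Lipschitz function $\mathcal M(x,t)$ by
$$\varpi\mathcal M+(1-\varpi)\theta\,\frac{e^++e^-}2=\frac{c^++c^-}2+\tilde h.$$
Then, for some constant $\nu>0$,
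$$\varpi\mathcal M+(1-\varpi)\theta e^\pm=c^\pm+\tilde h\pm3\nu.\tag{21}$$
Fix $B>2+\max\{\|\mathcal M\|_\infty,|e^\pm|,\|c^\pm+\tilde h\|_\infty\}$.

For $|a|\le B$ and small $r>0$, define $h_a$ to equal $-B$ within distance $2r$ of $\partial\Gamma$. Beyond distance $3r$, let it equal $a1_\Gamma+\theta e^+1_{\Gamma^c}$, and interpolate linearly in between. By Lemma 9 we can fix $r$ so that, uniformly in $a$,
$$E_x[h_a]>\varpi a+(1-\varpi)\theta e^+-\nu.\tag{22}$$
We also require the corresponding upper bound, with $B,e^-$ in place of $-B,e^+$. Let $0\le\zeta\le1$ be smooth and periodic, and equal to $1_\Gamma$ beyond distance $r$ from $\partial\Gamma$.

**Step 4: iteration.** For small $\varepsilon,\delta>0$ define
$$(\mathcal RG)(x,t)=\zeta(x/\varepsilon)\mathcal M(x,t)+\big(1-\zeta(x/\varepsilon)\big)\,\theta\,G(x/\delta,t/\delta^p).$$
This map preserves the bound $|G|\le B-1$.

Say that $G$ has property $(P^+)$ if, for every $z$, every solution in $Q_R(z)$ with $|u|\le B$ and base values $G$ satisfies $u\ge e^+$ at height $H$ above $z$. Define $(P^-)$ in the same way with $u\le e^-$.

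By (L), for large $R$ the constants $\pm(B-1)$ have $(P^\pm)$. We also fix $R$ so large that boxes of size $R-1$ suffice to transfer the bounds (20) by (L).

We claim that, for small $\varepsilon$ and then small $\delta$, the map $\mathcal R$ preserves $(P^\pm)$ among functions with $|G|\le B-1$. Consider $(P^+)$, and let $u$ have base values $\mathcal RG$. We work over the base of $Q_{R-1/2}(z)$, at three successive heights. All estimates are uniform in $G$ and $z$.

*Height $\delta H$.* Consider a point where $x/\varepsilon$ is at distance at least $2r$ from $\partial\Gamma$.

If $x/\varepsilon\in\Gamma$, the nearby data equal $\mathcal M$. By (L) for constant data, rescaled by $\delta$, we get $u\ge\mathcal M-o(1)$ as $\delta\to0$.

If $x/\varepsilon\notin\Gamma$, the nearby data equal $\theta G(x/\delta,t/\delta^p)$ and are bounded by $\theta(B-1)$. Again by (L), $|u|\le\theta B$ in the box of size $\delta R$ over this point. Rescaling and using $(P^+)$ for $G$ gives $u\ge\theta e^+$.

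Since $u\ge-B$ everywhere, we conclude that at height $\delta H$,
$$u\ge h_{\mathcal M(x,t)}(x/\varepsilon)-o(1).$$

*Height $\delta H+\varepsilon Y$.* Fix $Y$ so large that the stationary solutions with data $h_a$ are within $\nu$ of $E_x[h_a]$ at height $Y$. Apply (L) at scale $\varepsilon$. On that scale $\mathcal M$ is constant up to $o(1)$ as $\varepsilon\to0$. Because of the slack $\eta'$ in (L), finitely many values of $a$ suffice. By (21) and (22), we obtain $u\ge c^++\tilde h$ at this height, over the base of $Q_{R-1}(z)$.

*Height $H$.* We may assume $\delta H+\varepsilon Y\le1$. A last application of (L), together with (20), gives $u\ge e^+$ at height $H$ above $z$.

The proof for $(P^-)$ is symmetric, so the claim holds.

**Step 5: conclusion.** The Lipschitz functions $G_k^\pm=\mathcal R^k(\pm(B-1))$ have $(P^\pm)$. Since $\mathcal R$ is a $\theta$-contraction in the supremum norm, both sequences converge geometrically to the same function $g$. Their Lipschitz constants grow at most geometrically, so $g$ is Hölder continuous.

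Dilate $\Omega_T$ so that it contains a box $Q_R(z)$ whose base lies compactly in the flat lateral boundary. Let $\chi$ be a smooth cutoff that equals $1$ on this base and vanishes at $t=0$. Solve (1) with data $\chi G_k^\pm$.

By (S2), subsequences converge uniformly to solutions $u^\pm\in C(\overline{\Omega_T})$. Both have boundary values $\chi g$. At height $H$ above $z$, they satisfy
$$u^+\ge e^+>e^-\ge u^-.$$
∎
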